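\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\check R}
\newcommand{\ot}{\otimes}
\newcommand{\Proof}{\noindent\underline{\emph{Proof:}}\ }
\newtheorem{theor}{Theorem}
\newtheorem{predl}{Proposition}[section]

\begin{document}

\begin{center}
{\LARGE Hubbard and chiral Potts $R$-matrices from\\[2mm]
a quantum algebra with two Planck constants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{abstract}
For every $N\geq 1$ we construct an explicit regular solution of the quantum
Yang-Baxter equation with $4N$ states per site. It describes two species of
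fermions coupled to a ${\mathbb Z}_N$ spin, and it joins the two classical
solutions without the difference property. Its fermionic vacuum is the chiral
Potts model, while $N=1$ gives the quantum deformation of the Hubbard model.
The symmetry algebra is of affine type $D(2,1;\alpha)$ and has two Planck
constants. One is an $N$-th root of unity and the other is free. The spectral
parameters run over an algebraic curve whose genus cannot be made smaller than
$4N-3$ by a gauge transformation.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\quad {\em The quantum Yang-Baxter equation}
\begin{equation}\label{ybe}
\cR_{12}(P_2,P_3)\,\cR_{23}(P_1,P_3)\,\cR_{12}(P_1,P_2)=
\cR_{23}(P_1,P_2)\,\cR_{12}(P_1,P_3)\,\cR_{23}(P_2,P_3)
\end{equation}
is an equation for a function $\cR(P,Q)$ with values in ${\rm End}(V\ot V)$. A
solution is called regular if $\cR(P,P)=1$. The standard solutions are rational,
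trigonometric or elliptic functions of $P-Q$. There are two classical
exceptions, and they have been explained by different mechanisms.

{\em The chiral Potts model} \cite{AMPTY,BPA} has $N$ states. Its rapidities
$p=(x,y,\mu)\in(\CC^*)^3$ belong to the curve
\begin{equation}\label{cp}
\Gamma:\qquad kx^N=1-k'\mu^{-N}\,,\qquad ky^N=1-k'\mu^N\,,\qquad k^2+k'^2=1\,.
\end{equation}
Its $R$-matrix intertwines cyclic representations of quantum affine ${\rm sl}_2$
at a root of unity \cite{BS,DJMM}. In the higher rank versions \cite{DJMM,BKMS}
the Planck constant is again fixed by $N$. The search for other models of higher
genus is discussed in \cite{Perk}.

{\em The Hubbard model} has four states. Its $R$-matrix, found by Shastry
\cite{Shastry}, is governed by the central extension of ${\rm psl}(2|2)$
\cite{Beisert}. It admits a deformation with a free Planck constant
\cite{BK,BGM}, and the rapidity curve has genus one. Shastry's method was
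extended to larger local spaces in \cite{Maass} and was studied in the chiral
Potts setting in \cite{Zhang}.

{\em Two Planck constants.} Levin, Olshanetsky and Zotov \cite{LOZ} proposed to
couple quantum algebras whose Planck constants differ. Their coupling of Sklyanin
algebras comes from a modified Yang-Baxter equation with two cubic terms on each
side. The usual construction of commuting transfer matrices does not apply to
such an equation. This leads to the question of which integrable models, that is,
which solutions of (\ref{ybe}) itself, can be obtained from coupled algebras. We
study it for trigonometric rather than elliptic algebras. The quantum affine
superalgebra $D(2,1;\alpha)^{(1)}$ \cite{HSTY} couples three copies of quantum
${\rm sl}_2$, whose (multiplicative) Planck constants are restricted only by
$q_1q_2q_3=1$. For generic $q_i$ it has $R$-matrices of difference type
\cite{FJM,DM}. The Hubbard symmetry is known to be a contraction of
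$D(2,1;\alpha)$ \cite{Beisert,MM}.

\vskip2mm
{\em Purpose of the paper.}
\vskip2mm

\noindent{\bf 1. A common generalization of the Hubbard and chiral Potts
$R$-matrices.} We make one Planck constant a root of unity and leave the other
free. Let $\om$ be a primitive $N$-th root of unity, $N\geq1$, and let
$h\in\CC^*$. Throughout the paper
\begin{equation}\label{gen}
kk'\neq0\,,\qquad h^N\notin\{1,\eta^2,\eta^{-2}\}\,,\qquad \eta=\frac{1-k'}{1+k'}\,.
\end{equation}
The spectral parameter is a pair of points $p=(x,y,\mu)$, $p'=(x',y',\mu')$ of
(\ref{cp}) on the curve
\begin{equation}\label{curve}
\cC=\{P=(p,p')\in\Gamma\times\Gamma:\quad x'y'=\om h\,xy\}\,.
\end{equation}
Call two points $P=(a,b)$ and $Q=(c,d)$ of $\cC$ an {\em admissible} pair if none
of the numbers $\mu_a\mu_c$, $\mu_a\mu_d$, $\mu_b\mu_c$, $\mu_b\mu_d$ is an
$N$-th root of unity. On $V=\CC^2\ot\CC^2\ot\CC^N$ we set
\begin{equation}\label{R}
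\cR(P,Q)=G(Q,P)\,\big(1_{16}\ot S(P,Q)\big)\,G(P,Q)^{-1}\,.
\end{equation}
Here $S$ is the chiral Potts $R$-matrix (\ref{S}), and $G$ is the matrix of
fermion creation operators (\ref{G}).

\begin{theor}\label{main}
The matrix (\ref{R}) is a rational function on $\cC\times\cC$, defined and
invertible at all admissible pairs. At these pairs
\begin{equation}\label{unit}
\cR(Q,P)\,\cR(P,Q)=1\,,\qquad \cR(P,P)=1\,,
\end{equation}
and the Yang-Baxter equation (\ref{ybe}) holds for all pairwise admissible
$P_1,P_2,P_3$. The matrix conserves two fermion numbers, and on the states
without fermions it equals $S(P,Q)$.
\end{theor}

By the standard argument we obtain commuting transfer matrices and an integrable
nearest neighbour chain with Hamiltonian density $\partial_Q\cR(P,Q)|_{Q=P}$, for
every $N$, $h$, $k$ and generic $P$. We are not aware of an earlier construction
of these models for $N\geq2$.

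\vskip2mm
\noindent{\bf 2. Genus and interaction.} We prove that no gauge transformation
brings (\ref{R}) down to a curve of genus less than $4N-3$. We also prove that for
$N\geq2$ the fermions do not decouple from the ${\mathbb Z}_N$ spin.

\vskip2mm
\noindent{\bf 3. Coupled quantum algebras.} After an elementary twist, which
preserves (\ref{ybe}), the $R$-matrix is invariant under three quantum
${\rm sl}_2$ algebras with Planck constants
\begin{equation}\label{three}
q_1=h\,,\qquad q_2=\om\,,\qquad q_3=(\om h)^{-1}\,.
\end{equation}
The two classical models are recovered as follows:
\begin{equation}
\begin{array}{ccc}
 & \cR(P,Q) & \\
 {}^{N=1}\swarrow & & \searrow^{\ \rm no\ fermions}\\
 \hbox{deformed Hubbard model} & & \hbox{chiral Potts model}
\end{array}
\end{equation}
Thus the Hubbard $R$-matrix is the case $\om=1$ of an intertwiner of cyclic
representations. The comparison with \cite{BK}, made at the end of Section 4,
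relies on the uniqueness statement of that paper. The proofs of Theorem
\ref{main} and of the propositions do not use it.

Deriving (\ref{ybe}) from irreducibility of cyclic modules is the strategy of
\cite{DJMM}. The idea of rebuilding an $R$-matrix from one bosonic sector by means
of supercharges was used for Hubbard bound states in \cite{ALT}.

\section{Quantum algebra with two Planck constants}

Let $i,j\in\{0,1,2,3\}$ and
\begin{equation}\label{q}
(q_{ij})=\begin{pmatrix}
-1&1&-1&1\\ h&-1&h^{-1}&-1\\ -\om&\om^{-1}&-1&1\\ (\om h)^{-1}&-\om&h&-1
\end{pmatrix}.
\end{equation}
The algebra $\cU$ is generated by $E_i,F_i$ and commuting invertible elements
$K_i,L_i$, with relations
\begin{equation}\label{rel}
\begin{gathered}
K_iE_j=q_{ij}E_jK_i\,,\quad K_iF_j=q_{ij}^{-1}F_jK_i\,,\quad
L_iE_j=q_{ji}^{-1}E_jL_i\,,\quad L_iF_j=q_{ji}F_jL_i\,,\\
E_iF_j-F_jE_i=\delta_{ij}(K_i-L_i)\,,\qquad E_i^2=F_i^2=0\,.
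\end{gathered}
\end{equation}
It has a coassociative coproduct for which $K_i,L_i$ are group-like and
\begin{equation}\label{cop}
\Delta E_i=E_i\ot1+K_i\ot E_i\,,\qquad \Delta F_i=F_i\ot L_i+1\ot F_i\,.
\end{equation}
All tensor products and commutators are ordinary ones, since the fermionic signs
are contained in $K_i,L_i$. The products $q_{ij}q_{ji}$ take the values
(\ref{three}) on the three pairs of opposite edges of a tetrahedron. This is the
Dynkin diagram of $D(2,1;\alpha)^{(1)}$ with four odd nodes. The cubic Serre
relations will not be needed.

\noindent{\bf Cyclic representations.} Let $m,n\in\{0,1\}$ be the occupation
numbers in the two factors $\CC^2$ of $V$. Let $\sigma^\pm$ and $\tau^\pm$ be the
matrix units which change $m$ and $n$ by $\pm1$. Then $V=\bigoplus V_{mn}$ with
$V_{mn}=\CC^N$, and we call $V_{00}$ the vacuum. On $\CC^N$ we use the shift and
clock matrices,
\begin{equation}\label{weyl}
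ZX=\om XZ\,,\qquad X^N=Z^N=1\,,\qquad
\big(X^{\pm1}\psi(Z)\big)^N=\prod_{j=1}^N\psi(\om^j)\,,
\end{equation}
where $\psi$ is any function. For $P=(p,p')\in(\CC^*)^6$ put
\begin{equation}\label{par}
\begin{gathered}
z=\mu\mu'Z\,,\quad \xi=\frac{y'}{x}\,,\quad \nu=\frac{\om y}{x'}\,,\qquad
A=z-\xi\,,\quad B=z-\nu\,,\quad \tilde B=z-\frac\nu\om\,,\\
\ve_1=\frac1{\om x}\,,\qquad \ve_2=-\frac{x}{yy'}\,,\qquad \vf_1=-x\,,\qquad \vf_2=x'\,.
\end{gathered}
\end{equation}
The condition $x'y'=\om h\,xy$ means that $\xi=h\nu$. The equations (\ref{cp}) are
not imposed in this section.

\begin{predl}
If $\xi=h\nu$, the following formulae define a representation $\rho_P$ of $\cU$ in
$V$:
\begin{equation}\label{rep}
\begin{array}{ll}
E_0=\sigma^+A^{1-n}\,,& F_3=\tau^+A^{1-m}\,,\\[1mm]
E_1=\ve_1\tau^+X^{-1}B^{1-m}\,,& F_2=\vf_2\sigma^+X^{-1}B^{1-n}\,,\\[1mm]
E_2=\ve_2\sigma^-A^nX\,,& F_1=\vf_1\tau^-A^mX\,,\\[1mm]
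E_3=\tau^-z^{-1}\tilde B^m\,,& F_0=\sigma^-z^{-1}\tilde B^n\,,\\[2mm]
K_0=-(-1)^m\,,& L_3=-(-1)^n\,,\\[1mm]
K_1=\ve_1\vf_1(-1)^nh^m\nu\,,& L_2=\ve_2\vf_2(-1)^mh^n\nu\,,\\[1mm]
K_2=\ve_2\vf_2(-\om)^mz\,,& L_1=\ve_1\vf_1(-\om)^nz\,,\\[1mm]
K_3=-(-1)^n(\om h)^{-m}\xi z^{-1}\,,\qquad& L_0=-(-1)^m(\om h)^{-n}\xi z^{-1}\,.
\end{array}
\end{equation}
\end{predl}
\Proof The generators $E_0,E_1,E_2,E_3$ change $(m,n)$ by $(1,0)$, $(0,1)$,
$(-1,0)$, $(0,-1)$ and multiply the eigenvalue of $z$ by $1,\om^{-1},\om,1$. The
$F_i$ do the opposite. This gives the first line of (\ref{rel}), the relations
$E_i^2=F_i^2=0$, and $E_iF_j=F_jE_i=0$ for $|i-j|=2$.

In the remaining relations the factors $\ve,\vf$ cancel, so we omit them. For
$i=j$ use
$$
A^{1-n}\tilde B^n=z-(\om h)^{-n}\xi\,,\qquad A^nB^{1-n}=z-h^n\nu\,,\qquad X^{-1}zX=\om z\,.
$$
The first two equalities are where $\xi=h\nu$ enters. They give
$$
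[E_0,F_0]=-(-1)^m\big(1-(\om h)^{-n}\xi z^{-1}\big)\,,\qquad
[E_2,F_2]=(-\om)^mz-(-1)^mh^n\nu\,.
$$
The commutators $[F_3,E_3]$ and $[F_1,E_1]$ are obtained from these by
$m\leftrightarrow n$. For odd $i-j$ both $E_iF_j$ and $F_jE_i$ vanish outside one
sector, on which they have the same value:
$$
\begin{array}{c|cccccccc}
ij&03&12&21&30&01&23&10&32\\ \hline
\hbox{sector}&V_{00}&V_{00}&V_{11}&V_{11}&V_{01}&V_{10}&V_{10}&V_{01}\\
\hbox{value}&A&X^{-2}B&XAX&z^{-2}\tilde B&AX&AX&X^{-1}Bz^{-1}&X^{-1}Bz^{-1}
\end{array}
$$
The last two columns use $z^{-1}\tilde BX^{-1}=X^{-1}Bz^{-1}$. $\blacksquare$

The two columns of (\ref{rep}) are exchanged by the {\em mirror substitution}
\begin{equation}\label{mirror}
E_i\leftrightarrow F_{3-i}\,,\quad K_i\leftrightarrow L_{3-i}\,,\quad
(m,\sigma)\leftrightarrow(n,\tau)\,,\quad
\ve_1\leftrightarrow\vf_2\,,\quad \ve_2\leftrightarrow\vf_1\,.
\end{equation}
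It also exchanges the two formulae (\ref{cop}) if the tensor factors are permuted.

\noindent{\bf Action on the vacuum.} Denote by $e,\bar e,f,\bar f,\kappa,\ell$ the
restrictions to $V_{00}$ of $E_2E_0$, $E_3E_1$, $F_0F_2$, $F_1F_3$, $K_0K_2$,
$L_0L_2$ respectively. Then
\begin{equation}\label{vac}
\begin{gathered}
\bar f=X(y'-xz)\,,\qquad f=\om(x'-yz^{-1})X^{-1}\,,\\
e=\frac{\bar f}{yy'}\,,\qquad \bar e=\frac{f}{\om xx'}\,,\qquad
\kappa=\frac{xx'}{yy'}\,z\,,\qquad \ell=\om z^{-1}\,,
\end{gathered}
\end{equation}
and $K_1K_3=\kappa^{-1}$, $L_1L_3=\ell^{-1}$ on $V_{00}$. This is a cyclic
representation of quantum affine ${\rm sl}_2$.

Consider also the products $E_w=E_{i_1}E_{i_2}E_{i_3}E_{i_4}$, where
$w=i_1i_2i_3i_4$ is a permutation of $0123$. Such a product kills the vacuum, in
$V$ and in $V\ot V$, unless $2$ stands to the left of $0$ and $3$ stands to the
left of $1$. Each of the six remaining products vanishes on the other three
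sectors of $V$. Their values on $V_{00}$, read off from (\ref{rep}), form the
first row of the table
\begin{equation}\label{six}
\begin{array}{c|cccccc}
w&2031&3120&2310&3201&3210&2301\\ \hline
zE_w/(\ve_1\ve_2)&(z-\om\xi)B&(\om z-\nu)A&AB&AB&A^2&B^2\\
\om\,\theta_w^+&1&\om&1&1&1&1\\
\om\,\theta_w^-&\om&1&1&1&h&h^{-1}
\end{array}
\end{equation}
Here $\theta^+_w$ is the product of the $q_{ij}$ over the pairs in which an even
letter $i$ stands to the left of an odd letter $j$. The number $\theta^-_w$ is the
same product for odd $i$ and even $j$. Comparing the rows and using $\xi=h\nu$, we
find that on $V_{00}$
\begin{equation}\label{key}
E_w=\om\ve_1\ve_2\big(\theta_w^+z+\theta_w^-\xi\nu z^{-1}\big)+c_w(P)
=-\theta_w^+\frac{z}{yy'}-\theta_w^-\frac{\om z^{-1}}{xx'}+c_w(P)
\end{equation}
with a scalar $c_w(P)$. This identity is the reason why the chiral Potts
$R$-matrix extends to the sectors with fermions.

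\noindent{\bf Irreducibility.} Let $P^{(s)}$ be obtained from $P$ by dividing
$x,y,x',y'$ by $s^2$. This multiplies $E_1,E_2$ by $s^2$ and does not change
$E_0,E_3,K_i$. After conjugation by $s^{m-n}$, all four $E_i$ are multiplied by
$s$.

\begin{predl}\label{irr}
Suppose that $\xi=h\nu$, $\xi^N\neq1$ and $\nu^N\neq1$. Then there exist
$s,s'\in\CC^*$ for which $\rho_P\ot\rho_{P^{(s)}}\ot\rho_{P^{(s')}}$ is
irreducible.
\end{predl}
\Proof The operators $A,B,\tilde B$ are invertible, and $h\neq1$.

{\em Step 1: the $E_i$ generate ${\rm End}\,V$.} By (\ref{six}), the operator
$E_{3210}-2E_{2310}+E_{2301}$ is a nonzero multiple of $z^{-1}$ on $V_{00}$ and
vanishes on the other sectors. Together with $e$ it generates ${\rm End}\,V_{00}$.
The operators $E_0,E_1,E_1E_0$ map $V_{00}$ bijectively onto the other sectors,
and $E_2,E_3,E_3E_2$ map these sectors bijectively back.

{\em Step 2: if $[Y,E_i]=c_iK_i$ for all $i$, where $Y\in{\rm End}\,V$ and
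$c_i\in\CC$, then all $c_i=0$.} Suppose $c_i\neq0$. Take $j$ so that $\{i,j\}$ is
$\{0,1\}$ or $\{2,3\}$; then $q_{ij}q_{ji}=h$. Replace $Y$ by its component whose
degree in $(m,n)$ is opposite to that of $E_i$. Now $[Y,E_i]=c_iK_i$ and
$[Y,E_j]=0$. Write $V=V'\oplus V''$, where $V'$, $V''$ are sums of sectors and
$E_i$ maps $V'$ bijectively onto $V''$. Both summands are preserved by $E_j$. On
$V'$ we have $YE_i=c_iK_i$. Hence $Y$ is injective on $V''$, and on $V'$
$$
Y(E_iE_j-q_{ij}E_jE_i)=c_i(K_iE_j-q_{ij}E_jK_i)=0\,.
$$
Therefore $E_iE_j-q_{ij}E_jE_i=0$ on $V$. But by (\ref{rel}) the commutator of
this operator with $F_i$ equals $(q_{ij}-q_{ji}^{-1})E_jL_i$, which is not zero.

{\em Step 3: if operators $E_i^W$ act irreducibly on a finite-dimensional space
$W$, then the operators $E_i\ot1+sK_i\ot E_i^W$ act irreducibly on $V\ot W$ for
all but finitely many $s$.} The pairs $(s,M)$, where $M$ is a proper nonzero
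invariant subspace, form a variety which is proper over the $s$-line. If the claim
fails, one of its components maps onto the line. We then get a holomorphic family
$M(u)$ of invariant subspaces near $u=0$, with $s=u^r$ for some $r\geq1$. By Step
1, $M(0)=V\ot W_0$ with $0\neq W_0\neq W$. Choose a complement $W_1$ to $W_0$, and
let $\bar E_i:W_0\to W_1$ be the corresponding block of $E_i^W$. The space $M(u)$
is the graph of a map $Y(u):V\ot W_0\to V\ot W_1$ with $Y(0)=0$. Its invariance
gives
$$
[Y(u),E_i\ot1]=u^rK_i\ot\bar E_i+O(u^{r+1})\,.
$$
Apply Step 2 to the matrix elements, in the second factor, of the coefficient of
$u^r$. It shows that all $\bar E_i=0$, contrary to the irreducibility of $W$.

The proposition follows by applying Step 3 twice. $\blacksquare$

\section{$R$-matrix and the Yang-Baxter equation}

Let $P=(a,b)$ and $Q=(c,d)$ be an admissible pair on $\cC$. Put
$\rho_{PQ}=(\rho_P\ot\rho_Q)\Delta$, and let $\pi$ be the projection of $V\ot V$
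onto $T=V_{00}\ot V_{00}$ along the other sectors.

\noindent{\bf Creation and annihilation operators.} Label the standard basis of
$\CC^{16}$ by $\epsilon\in\{0,1\}^4$. Define $G(P,Q):\CC^{16}\ot T\to V\ot V$ and
$G^*(P,Q):V\ot V\to\CC^{16}\ot T$ by
\begin{equation}\label{G}
\begin{aligned}
G(P,Q)\,(|\epsilon\rangle\ot v)&=
\rho_{PQ}\big(E_0^{\epsilon_1}F_2^{\epsilon_2}E_1^{\epsilon_3}F_3^{\epsilon_4}\big)\,v\,,\\
G^*(P,Q)\,v&=\sum_\epsilon|\epsilon\rangle\ot
\pi\rho_{PQ}\big(E_3^{\epsilon_1}F_1^{\epsilon_2}E_2^{\epsilon_3}F_0^{\epsilon_4}\big)\,v\,.
\end{aligned}
\end{equation}

\begin{predl}\label{inv}
For an admissible pair, $G(P,Q)$ and $G^*(P,Q)$ are invertible.
\end{predl}
\Proof Write $\la=\mu^N$ and $\la'=\mu'^N$. By (\ref{id}) and (\ref{not1}), at every
point of $\cC$
\begin{equation}\label{AB}
x^N(\xi^N-1)=x'^N(\nu^N-1)=\frac{1-\la\la'}{k\la\la'}\neq0\,.
\end{equation}
So $A,B,\tilde B$ are invertible, and
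$\det B=\det\tilde B=(x/x')^N\det A$.

Let $(E,F)=(E_i,F_j)$ be one of the pairs $(E_0,F_2)$, $(E_1,F_3)$, and put
$K=K_i$, $L=L_j$. Both operators create a fermion of the same species. Fix the
occupation numbers of the other species at both sites. Let $M_0,M_1,M_2$ be the
subspaces with $0,1,2$ fermions of the species being created. For $v,v'\in M_0$
the equation $\Delta(E)v+\Delta(F)v'=0$ reads
$$
(E\ot1)v+(F\ot L)v'=0\,,\qquad (K\ot E)v+(1\ot F)v'=0\,.
$$
Eliminating $v$, we see that there is no nonzero solution if
$D_1\ot1-1\ot D_2$ is invertible, where
$$
D_1=KE^{-1}F\,,\qquad D_2=E^{-1}FL^{-1}\,.
$$
(Here $E$ and $F$ are regarded as bijections between two sectors.) In that case
$M_1=\Delta(E)M_0\oplus\Delta(F)M_0$. Since $\Delta(E)$ maps $M_1$ onto $M_2$ and
has square zero, also $M_2=\Delta(EF)M_0$.

Now let $(E,F)$ be one of the annihilating pairs $(E_2,F_0)$, $(E_3,F_1)$. A
similar elimination shows that $\Delta(E)$ and $\Delta(F)$ have no common kernel
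in $M_1$ if $D_1\ot1-1\ot D_2$ is invertible, where this time
$$
D_1=K^{-1}EF^{-1}\,,\qquad D_2=EF^{-1}L\,.
$$
In that case $\Delta(EF)$ is injective on $M_2$, because $\Delta(F)$ is injective
on $M_2$ and has square zero.

By (\ref{weyl}), (\ref{rep}) and (\ref{AB}), the powers $D_1^N$, $D_2^N$ are the
following scalars:
\begin{equation}\label{DD}
\begin{array}{c|cccccc}
 &E_0,F_2&E_0,F_2&E_1,F_3&E_2,F_0&E_2,F_0&E_3,F_1\\
 &n=0&n=1&m=0&n=0&n=1&m=0\\ \hline
D_1^N&(-x)^N&(-x')^N&(-y)^N&x'^{-N}&x^{-N}&y'^{-N}\\
D_2^N&(-y')^N&(-y)^N&(-x')^N&y^{-N}&y'^{-N}&x^{-N}
\end{array}
\end{equation}
The operator $D_1$ is taken at $P$ and $D_2$ at $Q$, each with its own occupation
number. Thus $D_1^N=D_2^N$ would mean that $x_p^N=y_r^N$ for two rapidities $p,r$
from different sites. By (\ref{id}) this gives $(\mu_p\mu_r)^N=1$, which is
excluded. Hence $D_1\ot1-1\ot D_2$ is invertible in all cases, with inverse
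$$
(D_1^N-D_2^N)^{-1}\sum_{j=0}^{N-1}D_1^j\ot D_2^{N-1-j}\,.
$$

Consequently the operators $E_1^{\epsilon_3}F_3^{\epsilon_4}$ produce from $T$ all
states with $m=0$ at both sites. From these the operators
$E_0^{\epsilon_1}F_2^{\epsilon_2}$ produce all of $V\ot V$. So $G$ is surjective,
and in the same way $G^*$ is injective. Both are square matrices. $\blacksquare$

\noindent{\bf Vacuum matrix elements.} For $u\in\cU$ put
$\langle u\rangle_{PQ}=\pi\rho_{PQ}(u)|_T$, and let $S=S(P,Q)$ be the operator
(\ref{S}) on $T$.

\begin{predl}\label{good}
Let $u$ be a monomial in the generators of $\cU$ with at most five letters $E$ and
at most five letters $F$. Then
\begin{equation}\label{Su}
S\,\langle u\rangle_{PQ}=\langle u\rangle_{QP}\,S\,.
\end{equation}
\end{predl}
\Proof Let $z_1,z_2$ be the operators $z$ at the two sites, and let
$\zeta=z_1z_2$. The elements $K_i,L_i$ preserve $T$. Each acts there as a power of
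$\zeta$ times a scalar which is symmetric in $P,Q$. Since $S$ commutes with
$\zeta$, these letters can be moved to the right and dropped.

We first treat monomials of length at most four and of degree zero in $(m,n)$ which
consist only of letters $E$ or only of letters $F$. By (\ref{cop}), the elements
$E_2E_0$, $E_3E_1$, $F_0F_2$, $F_1F_3$ act on $T$ by
\begin{equation}\label{e12}
\begin{aligned}
e_{12}&=e\ot1+\kappa\ot e\,,&\qquad \bar e_{12}&=\bar e\ot1+\kappa^{-1}\ot\bar e\,,\\
f_{12}&=f\ot\ell+1\ot f\,,& \bar f_{12}&=\bar f\ot\ell^{-1}+1\ot\bar f\,.
\end{aligned}
\end{equation}
The other nonempty monomials of this kind which do not kill $T$ are the squares of
these four, the six products $E_w$, and the mirror images of the $E_w$.

When $\Delta(E_w)$ acts on $T$, the letters $0,2$ must act at the same site, and so
must the letters $1,3$. Moving the $K_i$ to the right, we get
$$
\langle E_w\rangle_{PQ}=E_w\ot1+1\ot E_w+\theta_w^+\,\bar e\kappa\ot e
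+\theta_w^-\,e\kappa^{-1}\ot\bar e\,.
$$
By (\ref{key}) this equals $\theta^+_wH^++\theta_w^-H^-+c_w(P)+c_w(Q)$, where
\begin{equation}\label{H}
H^+=\bar e\kappa\ot e-\frac{z_1}{y_ay_b}-\frac{z_2}{y_cy_d}\,,\qquad
H^-=e\kappa^{-1}\ot\bar e-\frac{\om z_1^{-1}}{x_ax_b}-\frac{\om z_2^{-1}}{x_cx_d}\,.
\end{equation}
By (\ref{mirror}), the mirror image of $E_w$ is in the same way the sum of a
symmetric scalar and a combination, with coefficients $\theta^\pm_w$, of
$$
\begin{aligned}
\bar f\ot f\ell^{-1}-\om x_ax_bz_1-\om x_cx_dz_2&=x_ax_bx_cx_d\,H^-\zeta\,,\\
f\ot\bar f\ell-\om^2y_ay_bz_1^{-1}-\om^2y_cy_dz_2^{-1}&=\om^2y_ay_by_cy_d\,H^+\zeta^{-1}\,.
\end{aligned}
$$
These two equalities follow from (\ref{vac}). By Proposition \ref{exch} in the
Appendix, $S$ intertwines the six operators (\ref{e12}), (\ref{H}). So (\ref{Su})
holds for all the monomials considered.

For general $u$ we use induction on the number of letters $E,F$. We may assume
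that $u$ has degree zero in $(m,n)$, since otherwise both sides of (\ref{Su})
vanish. Let $u_E$ and $u_F$ be the words formed by the letters $E$ and by the
letters $F$ of $u$. By (\ref{rel}), $u$ differs from each of $u_Eu_F$ and $u_Fu_E$
by a combination of monomials with fewer letters of both kinds. So it is enough to
prove (\ref{Su}) for one of these two products.

The degrees of $u_E$ and $u_F$ are opposite. If they are nonzero, one of the two
words lowers a fermion number and kills $T$. Then (\ref{Su}) is trivial for the
product in which this word stands on the right. If they are zero, both words
preserve $T$. Their lengths are even, hence at most four, and (\ref{Su}) has been
proved for each of them. $\blacksquare$

\begin{predl}\label{inter}
The matrix (\ref{R}) satisfies $\cR(P,Q)\rho_{PQ}(u)=\rho_{QP}(u)\cR(P,Q)$ for all
$u\in\cU$.
\end{predl}
\Proof Let $u$ be $1$ or a generator. The $16\times16$ blocks of
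$G^*\rho_{PQ}(u)G$ are vacuum matrix elements of monomials with at most $2+1+2$
letters of each kind. By Proposition \ref{good},
$$
G^*(Q,P)\,\rho_{QP}(u)\,G(Q,P)\,(1\ot S)=(1\ot S)\,G^*(P,Q)\,\rho_{PQ}(u)\,G(P,Q)\,.
$$
Multiply by $G(P,Q)^{-1}$ on the right. For $u=1$ we get
$G^*(Q,P)\cR=(1\ot S)G^*(P,Q)$. For a generator we then get
$G^*(Q,P)\rho_{QP}(u)\cR=G^*(Q,P)\cR\rho_{PQ}(u)$, and $G^*(Q,P)$ is invertible.
$\blacksquare$

\noindent{\bf Proof of Theorem \ref{main}.} By Proposition \ref{inv} and
(\ref{S}), the matrix $\cR$ is rational, and it is defined and invertible at
admissible pairs. The relations (\ref{unit}) follow from (\ref{Sunit}). The last
assertion of the theorem is clear from (\ref{G}). It remains to prove (\ref{ybe}).

Let $\mathcal X$ be the set of all $(k,k',h;P_1,P_2,P_3)$ with $(k,k',h)$ subject
to (\ref{gen}) and $P_i\in\cC$ pairwise admissible. By Proposition \ref{geom} it is
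a complex manifold which maps submersively, with connected fibres, onto a
connected base. So $\mathcal X$ is connected. Let $\Omega$ be the inverse of the
right-hand side of (\ref{ybe}) times the left-hand side. It is holomorphic on
$\mathcal X$ and has determinant $1$. By Proposition \ref{inter} it commutes with
$\rho_{P_1}\ot\rho_{P_2}\ot\rho_{P_3}$.

We claim that this representation is irreducible on a nonempty open subset of
$\mathcal X$. Take $x,y,\varrho\in\CC^*$ with $x^N+y^N=0$ and $\varrho^2=\om h$,
and put
$$
P=\big((x,y,1),(\varrho x,\varrho y,1)\big)\,.
$$
Then $\xi^N=-\varrho^N$ and $\nu^N=-\varrho^{-N}$ differ from $1$, because
$h^N\neq1$. Proposition \ref{irr} gives a triple $P,P^{(s)},P^{(s')}$ with
irreducible tensor product. Each of its six rapidities solves the equations
$$
x^N+y^N=k(1+x^Ny^N)\,,\qquad \mu^N(1-kx^N)=k'
$$
at $(k,k')=(0,1)$. For $kk'\neq0$ these equations are equivalent to (\ref{cp}). By
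the implicit function theorem each rapidity can be continued to small $k$ with
$xy$ kept fixed. So our triple is a limit of triples on the curves $\cC$.
Irreducibility is an open condition and admissible triples are dense, so the claim
follows.

By Schur's lemma $\Omega$ is scalar on an open set, and hence on all of
$\mathcal X$. This scalar is a root of unity of order dividing $(4N)^3$, so it is
constant. At $P_1=P_2$ the two sides of (\ref{ybe}) coincide, because
$\cR(P,P)=1$. Therefore $\Omega=1$. $\blacksquare$

\section{Properties of the $R$-matrix}

\noindent{\bf Genus.} The curve $\cC$ has genus $4N^4(N-1)+1$. The functions
$t=xy$, $\la=\mu^N$, $\la'=\mu'^N$ map it onto a curve $\mathcal H$ of genus
$4N-3$ (see Proposition \ref{geom}). The $R$-matrix depends on the point of
$\mathcal H$ in an essential way.

\begin{predl}
Let $\phi$ be a nonconstant map from $\cC$ to a smooth algebraic curve $\cC'$.
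Suppose that
$$
\cR(P,Q)=\gamma(P,Q)\,(g_Q\ot g_P)\,\cR'(\phi(P),\phi(Q))\,(g_P\ot g_Q)^{-1}\,,
$$
where the scalar $\gamma$ and the matrices $g$, $\cR'$ are rational. Then the genus
of $\cC'$ is at least $4N-3$.
\end{predl}
\Proof The projective class of $\cR'$ is defined outside a finite subset of
$\cC'\times\cC'$. By (\ref{unit}) it is the identity on the diagonal. Let $P$ be
generic and $\phi(Q)=\phi(P)$. At $(P,Q)$ the class of $\cR$ tends to that of
$g\ot g^{-1}$, where $g=g_Qg_P^{-1}$. So $g\ot g^{-1}$ conjugates $\rho_{PQ}(E_i)$
into $\rho_{QP}(E_i)$. Taking the trace over the second factor gives
$g\rho_P(E_i)g^{-1}=\rho_Q(E_i)$. In particular $g$ preserves $V_{00}$, which is
the image of $E_{3210}$. By (\ref{vac}), (\ref{six}) and (\ref{id}), on $V_{00}$
$$
\begin{gathered}
E_{3210}-(1+h)E_{2310}+hE_{2301}=-\frac{(1-h)^2}{\om h\,t}\,,\\
E_{3210}-2hE_{2310}+h^2E_{2301}=-\frac{(1-h)^2}{\om yy'}\,z\,,\qquad
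e^N=\frac{1-\la\la'}{k(yy')^N}\,.
\end{gathered}
$$
The first formula shows that $t(P)=t(Q)$. The third, divided by the $N$-th power of
the second, shows that $\la\la'$ also takes the same value at $P$ and $Q$. So $t$
and $\la\la'$ are rational functions on $\cC'$. They generate the function field of
$\mathcal H$, because the four conjugates $\la^{\pm1}\la'^{\pm1}$ over $\CC(t)$ are
distinct. Hence $\cC'$ covers $\mathcal H$. $\blacksquare$

\noindent{\bf Interaction between fermions and spins.} The next statement shows
that (\ref{R}) is not a product of a four-state $R$-matrix and a chiral Potts one.

\begin{predl}
Let $N\geq2$, and let $P=(a,b)$, $Q=(c,d)$ be admissible with $y_b^N\neq y_d^N$.
There are no bases in the sectors $V_{mn}$ of the two sites in which
$\cR(P,Q)=\cR_4\ot\cR_N$, with $\cR_4$ acting on $\CC^4\ot\CC^4$ and $\cR_N$ on
$\CC^N\ot\CC^N$.
\end{predl}
\Proof Suppose such bases exist, and normalize $\cR_4$ to be $1$ on the vacuum. Let
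$u,v$ be the matrices of $E_0,F_2:V_{00}\to V_{10}$. Let $l=-\om x/y'$ be the value
of $L_2$ on $V_{00}$. The matrix $u^{-1}v$ is similar to $x'A^{-1}X^{-1}B$. It is
not scalar, and its $N$-th power is $x^N$. Apply Proposition \ref{inter} to $E_0$
and $F_2$ acting on $T$, and take the component with the fermion at the first site:
$$
\begin{aligned}
\cR_N^{-1}(u_Q\ot1)\cR_N&=r_1\,u_P\ot1-r_2\,1\ot u_Q\,,\\
l_P\,\cR_N^{-1}(v_Q\ot1)\cR_N&=r_1l_Q\,v_P\ot1+r_2\,1\ot v_Q\,.
\end{aligned}
$$
Here $r_1,r_2$ are entries of $\cR_4$. If one of them vanishes, divide the second
equation by the first and take the $N$-th power. For $r_2=0$ this gives
$y_b^N=y_d^N$, contrary to the assumption. For $r_1=0$ it gives $x_a^N=y_b^N$,
contrary to (\ref{id}) and (\ref{not1}).

So $r_1r_2\neq0$. If matrices $M,M'$ have $j$ and $j'$ distinct eigenvalues, then
$M\ot1+1\ot M'$ has at least $j+j'-1$. If their largest Jordan blocks have sizes
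$j$ and $j'$, then its largest block has size $j+j'-1$. The two equations therefore
force $u_P$ and $v_P$ to be scalar, which is impossible. $\blacksquare$

\noindent{\bf Three coupled ${\rm sl}_2$ algebras.} For $j=1,2,3$ put
$q_j=q_{0j}q_{j0}$, which agrees with (\ref{three}), and
$$
{\sf e}_j=E_jE_0-q_{j0}E_0E_j\,,\quad {\sf f}_j=F_jF_0-q_{0j}F_0F_j\,,\quad
{\sf k}_j=K_0K_j\,,\quad {\sf l}_j=L_0L_j\,.
$$
From (\ref{rel}) we have
\begin{equation}\label{aux}
[{\sf e}_j,F_0]=(1-q_j)E_jK_0\,,\quad [{\sf e}_j,F_j]=(q_j-1)L_jE_0\,,\quad
[E_0,{\sf f}_j]=(q_j-1)F_jL_0\,.
\end{equation}
This gives the relations of quantum ${\rm sl}_2$ with Planck constant $q_j$:
$$
{\sf k}_j{\sf e}_j=q_j{\sf e}_j{\sf k}_j\,,\qquad
{\sf l}_j{\sf e}_j=q_j^{-1}{\sf e}_j{\sf l}_j\,,\qquad
[{\sf e}_j,{\sf f}_j]=(q_j-1)({\sf k}_j-{\sf l}_j)\,.
$$
Their coproducts take the standard form after the twist by $J=1-F_0\ot E_0$, which
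corresponds to an odd reflection (cf. \cite{KT}).

\begin{predl}
The matrix $\cR^J(P,Q)=(\rho_Q\ot\rho_P)(J)^{-1}\,\cR(P,Q)\,(\rho_P\ot\rho_Q)(J)$
satisfies (\ref{ybe}) and (\ref{unit}). It intertwines the operators
\begin{equation}\label{tw}
{\sf e}_j\ot1+{\sf k}_j\ot{\sf e}_j\,,\quad {\sf f}_j\ot{\sf l}_j+1\ot{\sf f}_j\,,\quad
E_0\ot1+L_0\ot E_0\,,\quad F_0\ot K_0+1\ot F_0\,.
\end{equation}
\end{predl}
\Proof The products $(\Delta\ot{\rm id})(J)\,J_{12}$ and
$({\rm id}\ot\Delta)(J)\,J_{23}$ differ by
$F_0\ot(K_0-L_0-[E_0,F_0])\ot E_0=0$. By Proposition \ref{inter}, conjugation by
their common value takes $\cR_{12},\cR_{23}$ to $\cR^J_{12},\cR^J_{23}$. This proves
(\ref{ybe}), and (\ref{unit}) is clear. Next,
$$
\begin{aligned}
\Delta{\sf e}_j&={\sf e}_j\ot1+{\sf k}_j\ot{\sf e}_j+(1-q_j)E_jK_0\ot E_0\,,\\
\Delta{\sf f}_j&={\sf f}_j\ot{\sf l}_j+1\ot{\sf f}_j+(1-q_j)F_0\ot F_jL_0\,.
\end{aligned}
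$$
The terms ${\sf k}_j\ot{\sf e}_j$ and ${\sf f}_j\ot{\sf l}_j$ commute with $J$. By
(\ref{aux}), conjugation by $J$ removes the last term in each line. Together with
$[E_0,F_0]=K_0-L_0$, this shows that the operators (\ref{tw}) are $J^{-1}\Delta(u)J$
for $u={\sf e}_j,{\sf f}_j,E_0,F_0$. $\blacksquare$

\noindent{\bf Particular case $N=1$.} Here $\om=X=Z=1$, and
$$
{\sf e}_1=(1-h)\ve_1z\,\sigma^+\tau^+\,,\qquad {\sf e}_3=(1-h^{-1})\,\sigma^+\tau^-\,.
$$
These are the charge and spin generators of an electron site, with Planck constants
$h$ and $h^{-1}$. Together with ${\sf f}_1,{\sf f}_3$ and the odd pair $E_0,F_0$,
they give the fundamental representation of the centrally extended quantum
${\rm sl}(2|2)$. For generic parameters this symmetry determines the $R$-matrix up
to a factor \cite{BK}, \cite[Section 2]{BGM}. So $\cR^J$ is the Beisert-Koroteev
matrix, up to normalization, choice of bases and the diagonal twist which relates
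(\ref{q}) to a symmetric Cartan matrix. Shastry's matrix is its undeformed limit.
With $x^+=x$ and $x^-=y'$ the curve (\ref{curve}) becomes the shortening condition
$$
\frac{x^-(k-x^-)}{1-kx^-}=h\,\frac{x^+(k-x^+)}{1-kx^+}\,,
$$
and on $V_{10}\ot V_{10}$ formula (\ref{R}) gives the familiar amplitude
$$
\frac{x_P^+x_Q^-}{x_Q^+x_P^-}\;\frac{x_P^--x_Q^+}{x_Q^--x_P^+}\,.
$$

\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Rapidity curves}

For points $p,r$ of $\Gamma$, with $\la=\mu^N$ and $t=xy$, equations (\ref{cp}) give
\begin{equation}\label{id}
k\la_r(y_p^N-x_r^N)=k'(1-\la_p\la_r)\,,\qquad k(y_p^N-x_r^N\la_p\la_r)=1-\la_p\la_r\,,
\end{equation}
\begin{equation}\label{hyp}
k^2t^N=(1-k'\la)(1-k'\la^{-1})\,.
\end{equation}
If $\la_p\la_r=1$ then $t_p^N=t_r^N$. Since $h^N\neq1$, it follows that
\begin{equation}\label{not1}
\la\la'\neq1\quad\hbox{everywhere on }\cC\,.
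\end{equation}

\begin{predl}\label{geom}
The curves $\cC$ form a smooth family of connected curves over the set (\ref{gen}).
Their genus is $4N^4(N-1)+1$. The field $\CC(t,\la,\la')$ has degree four over
$\CC(t)$ and genus $4N-3$.
\end{predl}
\Proof The completion $\bar\Gamma$ is the smooth complete intersection
${\sf a}^N+k'{\sf b}^N=k{\sf d}^N$, $k'{\sf a}^N+{\sf b}^N=k{\sf c}^N$ in
${\mathbb P}^3$, where $x={\sf a}/{\sf d}$, $y={\sf b}/{\sf c}$,
$\mu={\sf d}/{\sf c}$. In particular it is connected. The curve (\ref{hyp}) is a
double cover of the $t$-line, branched at the $2N$ points $t^N=\eta^{\pm1}$. The
curve $\bar\Gamma$ is obtained from it by adjoining $N$-th roots of $\la$ and of
$1-k'\la^{-1}$. All zeros and poles of these two functions have order $N$, so this
step is unramified. Thus $t:\bar\Gamma\to{\mathbb P}^1$ has degree $2N^2$ and is
branched only over $t^N=\eta^{\pm1}$, where all ramification indices are $2$.

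By (\ref{gen}), the branch points of $t$ and of $t/(\om h)$ are disjoint. So the
equation $x'y'=\om h\,xy$ defines a smooth curve in $\bar\Gamma\times\bar\Gamma$,
and the family of these curves is smooth. Each of them is the preimage of an ample
divisor of ${\mathbb P}^1\times{\mathbb P}^1$ under a finite map. Hence it is ample,
and therefore connected. It covers the $t$-line with degree $4N^4$, and the field
$\CC(t,\la,\la')$ has degree $4$. Both covers have $4N$ branch points with all
indices $2$, and the Riemann-Hurwitz formula gives the two genera. $\blacksquare$

\subsection{Chiral Potts $R$-matrix}

Let $p,r\in\Gamma$ and $\la_p\la_r\neq1$. Define two functions on the $N$-th roots
of unity by
\begin{equation}\label{w}
\frac{w_{pr}(s)}{w_{pr}(s/\om)}=\frac{\mu_r(y_p-x_rs)}{\mu_p(y_r-x_ps)}\,,\qquad
\frac{\bar w_{pr}(\om s)}{\bar w_{pr}(s)}=\frac{y_p-x_r\mu_p\mu_rs}{y_r-x_p\mu_p\mu_rs}
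\end{equation}
and $w_{pr}(1)=\bar w_{pr}(1)=1$. By (\ref{id}), all the linear factors are nonzero
and the product of each ratio over $s$ equals $1$. So the functions are well defined
and do not vanish. In terms of the weights of \cite{BPA}, written as in \cite{IW},
we have $w_{pr}(\om^j)=W_{rp}(j)$, and $\bar w_{pr}(\om s)$ is proportional to
$\sum_j\overline W_{rp}(j)s^j$.

For an admissible pair $P=(a,b)$, $Q=(c,d)$ put $U=X_1^{-1}X_2$ and
\begin{equation}\label{S}
S(P,Q)=w_{ad}(U)\,\bar w_{ac}(Z_1)\,\bar w_{bd}(Z_2)\,w_{bc}(U)\,.
\end{equation}
Since $w_{rp}=1/w_{pr}$, $\bar w_{rp}=1/\bar w_{pr}$ and $\bar w_{pp}=1$, we have
\begin{equation}\label{Sunit}
S(Q,P)S(P,Q)=1\,,\qquad S(P,P)=1\,.
\end{equation}

The following is a form of the intertwining property found in \cite{BS,DJMM}. We
prove it in our conventions. By (\ref{vac}), the operators (\ref{e12}) and (\ref{H})
make sense for any four rapidities $(a,b,c,d)$, with $z_1=\mu_a\mu_bZ_1$ and
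$z_2=\mu_c\mu_dZ_2$.

\begin{predl}\label{exch}
If $O$ is one of $\zeta,e_{12},\bar e_{12},f_{12},\bar f_{12},H^+,H^-$, then
$$
S(P,Q)\,O(a,b,c,d)=O(c,d,a,b)\,S(P,Q)\,.
$$
\end{predl}
\Proof We show that the factors of (\ref{S}), from right to left, perform the
exchanges
$$
(a,b,c,d)\to(a,c,b,d)\to(c,a,d,b)\to(c,d,a,b)\,.
$$
At a site with rapidities $(p,p')$, conjugation by $\bar w_{pp'}(Z)$ fixes $z$ and
takes $X$ to $X(y-x'z)(y'-xz)^{-1}$. So it exchanges $p$ and $p'$ in all the
operators (\ref{vac}), and hence in $O$.

It remains to check that conjugation by $w_{bc}(U)$ exchanges $b$ and $c$. It fixes
$X_1,X_2,\zeta$ and acts by
$$
Z_1\to\chi Z_1\,,\qquad Z_2\to Z_2\chi^{-1}\,,\qquad
\chi=\frac{\mu_c(y_b-x_cU)}{\mu_b(y_c-x_bU)}\,.
$$
Therefore it exchanges $b$ and $c$ in each of
$$
\begin{aligned}
I_1&=\mu_b(y_c-x_bU)Z_1\,,&\qquad I_2&=\mu_b^{-1}Z_1^{-1}(y_b-x_cU)\,,\\
I_3&=\mu_cZ_2(y_b-x_cU)\,,& I_4&=\mu_c^{-1}(y_c-x_bU)Z_2^{-1}\,.
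\end{aligned}
$$
Substituting (\ref{vac}) into (\ref{e12}) and (\ref{H}), we find
$$
\begin{aligned}
e_{12}&=\frac{X_1}{y_a}-\frac{x_a\mu_a}{y_ay_by_c}\,X_1I_1
-\frac{x_ax_bx_c}{y_ay_by_cy_d}\,X_2\zeta\,,\\
\bar e_{12}&=\frac{X_1^{-1}}{x_a}+\frac{y_a}{\mu_ax_ax_bx_c}\,I_2X_2^{-1}
-\frac{y_ay_by_c}{x_ax_bx_cx_d}\,\zeta^{-1}X_2^{-1}\,,\\
\bar f_{12}&=y_dX_2+\om^{-1}\mu_dI_3X_1-\om^{-1}x_aX_1\zeta\,,\\
f_{12}&=\om x_dX_2^{-1}-\om^2\mu_d^{-1}X_2^{-1}I_4-\om^2y_a\zeta^{-1}X_1^{-1}\,,\\
y_ay_by_cy_d\,H^+&=-y_d\mu_aI_1-y_a\mu_dI_3-\om y_ay_dU-x_bx_cU\zeta\,,\\
x_ax_bx_cx_d\,H^-&=\om x_d\mu_a^{-1}I_2U^{-1}+\om x_a\mu_d^{-1}U^{-1}I_4
-x_ax_dU^{-1}-\om y_by_cU^{-1}\zeta^{-1}\,.
\end{aligned}
$$
All the scalar coefficients here are symmetric in $b$ and $c$, and so is $\zeta$.
$\blacksquare$

\begin{small}
\begin{thebibliography}{99}

\bibitem{ALT} G. Arutyunov, M. de Leeuw, A. Torrielli, {\em The bound state S-matrix
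for $AdS_5\times S^5$ superstring}, arXiv:0902.0183.

\bibitem{AMPTY} H. Au-Yang, B.M. McCoy, J.H.H. Perk, S. Tang, M.-L. Yan,
Phys. Lett. A 123 (1987) 219--223.

\bibitem{BPA} R.J. Baxter, J.H.H. Perk, H. Au-Yang, Phys. Lett. A 128 (1988) 138--142.

\bibitem{BKMS} V.V. Bazhanov, R.M. Kashaev, V.V. Mangazeev, Yu.G. Stroganov,
Commun. Math. Phys. 138 (1991) 393--408.

\bibitem{BS} V.V. Bazhanov, Yu.G. Stroganov, J. Stat. Phys. 59 (1990) 799--817.

\bibitem{Beisert} N. Beisert, {\em The $su(2|2)$ dynamic S-matrix},
arXiv:hep-th/0511082; {\em The analytic Bethe ansatz for a chain with centrally
extended $su(2|2)$ symmetry}, arXiv:nlin/0610017.

\bibitem{BGM} N. Beisert, W. Galleas, T. Matsumoto, {\em A quantum affine algebra for
the deformed Hubbard chain}, arXiv:1102.5700.

\bibitem{BK} N. Beisert, P. Koroteev, {\em Quantum deformations of the
one-dimensional Hubbard model}, arXiv:0802.0777.

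\bibitem{DM} K. Dahiya, E. Mukhin, {\em Intertwiners of representations of
exceptional type quantum affine superalgebras}, arXiv:2607.24379.

\bibitem{DJMM} E. Date, M. Jimbo, K. Miki, T. Miwa, Publ. Res. Inst. Math. Sci. 27
(1991) 639--655; Commun. Math. Phys. 137 (1991) 133--147.

\bibitem{FJM} B. Feigin, M. Jimbo, E. Mukhin, {\em Combinatorics of vertex operators
and deformed $W$-algebra of type $D(2,1;\alpha)$}, arXiv:2103.15247.

\bibitem{HSTY} I. Heckenberger, F. Spill, A. Torrielli, H. Yamane, {\em Drinfeld
second realization of the quantum affine superalgebras of $D^{(1)}(2,1;x)$ via the
Weyl groupoid}, arXiv:0705.1071.

\bibitem{IW} Y. Ikhlef, R. Weston, {\em Discrete holomorphicity in the chiral Potts
model}, arXiv:1502.04944.

\bibitem{KT} S.M. Khoroshkin, V.N. Tolstoy, {\em Twisting of quantum
(super)algebras}, arXiv:hep-th/9404036.

\bibitem{LOZ} A. Levin, M. Olshanetsky, A. Zotov, {\em Yang-Baxter equations with two
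Planck constants}, J. Phys. A 49 (2016) 014003.

\bibitem{Maass} Z. Maassarani, Phys. Lett. A 239 (1998) 187--190; J. Drummond,
G. Feverati, L. Frappat, E. Ragoucy, {\em Super-Hubbard models and applications},
arXiv:hep-th/0703078.

\bibitem{MM} T. Matsumoto, S. Moriyama, {\em An exceptional algebraic origin of the
AdS/CFT Yangian symmetry}, arXiv:0803.1212.

\bibitem{Perk} J.H.H. Perk, {\em The early history of the integrable chiral Potts
model and the odd-even problem}, arXiv:1511.08526.

\bibitem{Shastry} B.S. Shastry, Phys. Rev. Lett. 56 (1986) 2453--2455;
J. Stat. Phys. 50 (1988) 57--79.

\bibitem{Zhang} Z. Zhang, {\em The Yang-Baxter equation for the chiral Potts model
and integrable parafermions}, arXiv:2606.11146.

\end{thebibliography}
\end{small}

\end{document}
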